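\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal quadratic estimates for Clifford operators]{Quadratic estimates for bisectorial Clifford operators:\\ the optimal class of test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

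\begin{document}

\begin{abstract}
Colombo, Mantovani and Schlosser proved that an injective bisectorial operator in a Hilbert module over $\R_n$ has a bounded $H^\infty$-functional calculus exactly if it satisfies quadratic estimates for one test function with power decay at zero and infinity. We prove this equivalence for every nonzero intrinsic test function of Hardy class $H^2$, and show that this class cannot be enlarged. Injectivity is not needed, and the result holds for almost $\gamma$-bisectorial operators in Banach modules of finite cotype. This hypothesis on the operator cannot be dropped even in $L^p$: for $1<p<\infty$, $p\neq2$, we construct a sectorial operator of angle zero in $L^p$ with any prescribed $H^\infty$-angle in $(0,\pi)$. Finally, we show that the passage to Clifford valued functions costs a factor of exact order $2^{n/2}$, and we determine all admissible left slice hyperholomorphic test functions.
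\end{abstract}

\maketitle

AMS Classification 47A10, 47A60, 46B09.

\section{Introduction}

A. McIntosh \cite{McI} discovered that a single test function $g$ decides whether a sectorial operator $T$ in a Hilbert space has a bounded $H^\infty$-functional calculus: this happens exactly if $\int_0^\infty\|g(tT)v\|^2\frac{dt}{t}\simeq\|v\|^2$. The criterion was carried over to $L^p$-spaces by Cowling, Doust, McIntosh and Yagi \cite{CDMY}, and to Banach spaces by Kalton and Weis \cite{KW}; see also the books \cite{Haase,HNVW}. The most general version known to us is that of Kalton, Lorist and Weis \cite[Chapter 5]{KLW}. It covers almost $\gamma$-sectorial operators and every nonzero $g$ in the Hardy space $H^1$ of a sector. \medskip

For operators in modules over the Clifford algebra $\R_n$, the calculus is built on the $S$-spectrum. It was developed for bisectorial operators in \cite{MS24,RIGHT}. In this setting Colombo, Mantovani and Schlosser \cite[Theorem 4.7]{CMS} obtained McIntosh's criterion for injective operators in Hilbert modules and intrinsic functions $g$ with power decay at $0$ and $\infty$. In the same form it is used in the recent work \cite{MS26} on spectral projectors and the gradient operator. \medskip

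Our aim is to find the exact range of this criterion. Let $\cN^2(D_\theta)$ be the space of bounded intrinsic functions on the double sector $D_\theta$ with
\begin{equation}\label{N2}
\sup_{s\in D_\theta}\int_{-\infty}^\infty|g(ts)|^2\frac{dt}{|t|}<\infty.
\end{equation}
For instance, the decay $|g(s)|\le C(1+|\log|s||)^{-\alpha}$ suffices for $\alpha>\frac12$, whereas membership in $H^1$ follows from it only for $\alpha>1$. In a Hilbert module our main result, Theorem~\ref{main}, reads as follows. Let $T$ be bisectorial of angle $\omega<\theta$, not necessarily injective, and let $0\ne g\in\cN^2(D_\theta)$. Then the following are equivalent: \medskip

\begin{enumerate}
\item[i)] The $H^\infty$-functional calculus of $T$ is bounded on some/each $D_\nu$, $\nu\in(\omega,\frac\pi2)$;
\item[ii)] $\int_{-\infty}^\infty\|g(tT)v\|^2\frac{dt}{|t|}\simeq\|v\|^2$ for $v\in\dom(T)\cap\ran(T)$;
\item[iii)] The upper estimate in ii) holds for $T$ and for $T^*$.
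\end{enumerate}

\medskip\noindent With Gaussian norms in place of the integral, the theorem extends to almost $\gamma$-bisectorial operators in Banach modules of finite cotype. Four further results show that it is sharp. \medskip

\textit{The class $\cN^2$.} If $g\notin\cN^2(D_\varphi)$ for all $\varphi>\omega$, then i)$\Rightarrow$ii) fails for some $T$. Moreover, ii)$\Rightarrow$i) fails for a function $g$ which belongs to the Hardy space $H^p$ for every $p>2$ (Theorem~\ref{optimal}). \medskip

\textit{The hypothesis on $T$.} Without almost $\gamma$-bisectoriality the theorem fails in $L^p$ and $\ell^p$ for all $1<p<\infty$, $p\ne2$ (Theorem~\ref{Lp}). The same construction gives sectorial operators in these spaces whose $H^\infty$-angle exceeds their angle of sectoriality. Kalton \cite{Kalton} found such an operator in a specially constructed Banach space, and \cite{KLW} contains one in a closed subspace of $L^p$. To our knowledge the case of $L^p$ itself was open. \medskip

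\textit{Clifford valued functions.} In Hilbert modules the calculus extends to all bounded left and right slice hyperholomorphic functions at the cost of a factor of exact order $2^{n/2}$ (Theorem~\ref{dimension}). \medskip

\textit{Non-intrinsic test functions.} Apart from central coefficients and an invertible constant factor, no further left slice hyperholomorphic test function can be used (Theorem~\ref{left}). \medskip

As far as we know, Theorems~\ref{main}, \ref{optimal} and \ref{Lp} are new for complex operators as well. That a bounded calculus implies quadratic estimates for $H^2$-functions follows from the vector valued calculus of Le Merdy \cite{LM} and Haak and Haase \cite{HH}. The new step is ii)$\Rightarrow$i). The classical proofs of this implication rest on the equivalence of all square function norms \cite{MY,KLW}, which is false for $H^2$-functions (Remark~\ref{fails}). We replace it by an absorption argument. \medskip

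The plan of the paper: Section~\ref{sec2} fixes the notation, and Section~\ref{sec3} reduces the intrinsic calculus to a complex one. The main theorem is proved in Section~\ref{sec4}, and the counterexamples follow in Section~\ref{sec5}. Section~\ref{sec6} treats Clifford valued functions, and Section~\ref{sec7} lists what remains open.

\section{Preliminaries on Clifford algebras and Clifford modules}\label{sec2}

The algebra $\R_n$ is generated by anticommuting elements $e_1,\dots,e_n$ with $e_i^2=-1$. Its basis of ordered products $e_A$ is indexed by the family $\cA$ of subsets of $\{1,\dots,n\}$, and $|\cdot|$ is the Euclidean norm in this basis. Conjugation is the anti-automorphism with $\overline{e_A}=e_A^{-1}$. Let $\mathbb S$ be the unit sphere in the span of $e_1,\dots,e_n$. For $\theta\in(0,\frac\pi2)$ we consider the double sectors
\[
\Sigma_\theta:=\{\pm re^{i\phi}\mid r>0,\ |\phi|<\theta\}\subseteq\C,\qquad D_\theta:=\{x+Jy\mid x+iy\in\Sigma_\theta,\ J\in\mathbb S\}.
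\]
An \textit{intrinsic} function on $D_\theta$ arises from a holomorphic function on $\Sigma_\theta$ which is real on $\R^*:=\R\setminus\{0\}$, by replacing $i$ with $J$. We identify the two functions. By $H^\infty(\Sigma_\theta)$ we denote the bounded holomorphic functions, and by $H_0^\infty(\Sigma_\theta)$ those with $|f(z)|\le C\min\{|z|^\alpha,|z|^{-\alpha}\}$ for some $\alpha>0$. Their intrinsic elements form the spaces $\cN^\infty(D_\theta)$ and $\cN^0(D_\theta)$. Thus $\cN^0\subseteq\cN^2\subseteq\cN^\infty$. Every $f\in H^\infty(\Sigma_\theta)$ equals $f_1+if_2$ with intrinsic $f_1,f_2$ and $\|f_j\|_\infty\le\|f\|_\infty$.

The \textit{left} and the \textit{right slice hyperholomorphic} functions are the sums $f=\sum_Af_Ae_A$ and $f=\sum_Ae_Af_A$, respectively, with intrinsic $f_A$. Averaging $|f(x\pm Jy)|^2$ over both signs gives
\begin{equation}\label{components}
\sum\nolimits_A|f_A(z)|^2\le\|f\|_\infty^2,\qquad z\in\Sigma_\theta.
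\end{equation}

A \textit{Banach module} is a space $V=V_\R\otimes\R_n$, where $V_\R$ is a real Banach space, with the norm $\|\sum v_A\otimes e_A\|^2=\sum\|v_A\|^2$. Left and right multiplication by $e_A$ are isometries. If $V_\R$ is a Hilbert space, then $V$ is a \textit{Hilbert module}, with $\langle v,w\rangle=\sum_{A,A'}\langle v_A,w_{A'}\rangle_\R\,\overline{e_A}e_{A'}$. \medskip

Next we recall the Gaussian norms, for which we refer to \cite[Chapters 6--9]{HNVW}. Let $\gamma_j$ be independent real standard Gaussian variables and $\varepsilon_j$ independent random signs. For finitely many vectors of a Banach space $X$ put $\|(x_j)\|_\gamma:=(\E\|\sum\gamma_jx_j\|^2)^{1/2}$. The space has \textit{finite cotype} if $(\sum\|x_j\|^q)^{1/q}\le C\|(x_j)\|_\gamma$ for some $q<\infty$. A set of operators is \textit{$\gamma$-bounded} if $\|(M_jx_j)\|_\gamma\le C\|(x_j)\|_\gamma$ for all $M_j$ in the set. The least such $C$ is its $\gamma$-bound. We write $d\mu=dt/|t|$ on $\R^*$ and define for continuous $u:\R^*\to X$
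\[
\|u\|_\gamma:=\sup\Big\|\Big(\int h_ju\,d\mu\Big)_j\Big\|_\gamma\in[0,\infty].
\]
The supremum is over all finite orthonormal systems of real, compactly supported $h_j\in L^2(\mu)$. In a Hilbert space, $\|u\|_\gamma^2=\int\|u\|^2d\mu$ and every bounded set of operators is $\gamma$-bounded. In $L^p$, $1\le p<\infty$, one has $\|u\|_\gamma\simeq\|(\int|u|^2d\mu)^{1/2}\|_p$. We use the following facts for spaces of finite cotype. \medskip

\begin{enumerate}
\item[(G1)] The norm $\|u\|_\gamma$ is invariant under $t\mapsto rt$, $r\in\R^*$, and $t\mapsto1/t$. It satisfies Minkowski's integral inequality and Fatou's lemma. For absolutely convergent integrals, $\|\int hu\,d\mu\|\le2\|h\|_{L^2(\mu)}\|u\|_\gamma$ and $|\int\langle u,u'\rangle d\mu|\le\|u\|_\gamma\|u'\|_\gamma$, where $u'$ has values in $X'$.
\item[(G2)] Let $M$ be a norm continuous operator function on $\R^*$ whose range has $\gamma$-bound $K$. Then $\|Mu\|_\gamma\le K\|u\|_\gamma$, and the operators $\int hM\,d\mu$ with $\|h\|_{L^1(\mu)}\le1$ have $\gamma$-bound at most $2K$.
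\item[(G3)] $\E\|\sum\varepsilon_jx_j\|\le\sqrt{\pi/2}\,\|(x_j)\|_\gamma$.
\item[(G4)] Every bounded linear map $\Lambda$ from a space $C_b(\Gamma)$ of bounded continuous functions into $X$ satisfies $\|(\Lambda m_j)\|_\gamma\le C_X\|\Lambda\|\,\|(\sum|m_j|^2)^{1/2}\|_\infty$.
\end{enumerate}

\medskip\noindent For (G4), recall that $\Lambda$ is $q$-summing for some $q<\infty$ by Maurey's theorem \cite[Theorem 11.14]{DJT}. Pietsch's theorem gives a probability measure with $\|\Lambda m\|\le C_X\|\Lambda\|\|m\|_{L^q}$. It remains to insert $m=\sum\gamma_jm_j$ and to take $q$-th moments.

\section{Bisectorial operators and the $H^\infty$-functional calculus}\label{sec3}

For a closed right linear operator $T$ in $V$ and $s=x+Jy$ put $Q_s[T]:=T^2-2xT+|s|^2$ and $S_L^{-1}(s,T):=Q_s[T]^{-1}\overline s-TQ_s[T]^{-1}$.

\begin{defi}
The operator $T$ is \textit{bisectorial of angle} $\omega\in(0,\frac\pi2)$ if $Q_s[T]$ is boundedly invertible for $s\notin\overline{D_\omega}$, and $|s|\|S_L^{-1}(s,T)\|$ is bounded outside $D_\varphi\cup\{0\}$ for every $\varphi>\omega$. For $f\in\cN^0(D_\theta)$ and $\omega<\varphi<\theta$, the \textit{$\omega$-functional calculus} is
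\[
f(T):=\frac1{2\pi}\int_{\partial D_\varphi\cap(\R+J\R)}S_L^{-1}(s,T)\,ds_Jf(s),\qquad ds_J=ds/J.
\]
We call $T$ \textit{almost $\gamma$-bisectorial} of angle $\omega$ if in addition $\{f(tT)\mid t\in\R^*\}$ is $\gamma$-bounded for all $\theta>\omega$ and $f\in\cN^0(D_\theta)$.
\end{defi}

The last notion is the analogue of almost $\gamma$-sectoriality \cite{KW,KLW}. In Hilbert modules it holds automatically.

Let $X=V\oplus iV$ be the complexification of the real space $V$, with a new unit $i$ and the norm $\|v+iw\|^2=\frac1\pi\int_0^{2\pi}\|v\cos\phi-w\sin\phi\|^2d\phi$. The complex linear extension of $T$ is again called $T$. The next observation is in the spirit of Gantner's intrinsic calculus \cite{Gantner}; see also \cite{MS26}.

\begin{lem}\label{complex}
The operator $T$ is bisectorial of angle $\omega$ in $V$ if and only if it is so in $X$, meaning that its spectrum lies in $\overline{\Sigma_\omega}$ and $\lambda(\lambda-T)^{-1}$ is bounded outside $\Sigma_\varphi\cup\{0\}$ for every $\varphi>\omega$. For $f\in\cN^0(D_\theta)$, the extension of $f(T)$ to $X$ is $\frac1{2\pi i}\int_{\partial\Sigma_\varphi}f(\lambda)(\lambda-T)^{-1}d\lambda$.
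\end{lem}

\begin{proof}
For $\lambda=x+iy$ we have $Q_s[T]=(\lambda-T)(\overline\lambda-T)$. With $R_0=(x-T)Q_s[T]^{-1}$ and $R_1=yQ_s[T]^{-1}$ this gives
\[
(x\pm iy-T)^{-1}=R_0\mp iR_1,\qquad S_L^{-1}(x\pm Jy,T)=R_0\mp R_1J.
\]
Both resolvent conditions therefore say that $|s|R_0$ and $|s|R_1$ are bounded. In the two integrals combine the contributions of conjugate points. If $ds_Jf(s)=c_0+c_1J$, the sum is $2(c_0R_0+c_1R_1)$ in both cases.
\end{proof}

In $X$ we use the Cauchy integral for all $f\in H_0^\infty(\Sigma_\theta)$. This calculus is multiplicative and annihilates $\ker(T)$, see \cite{Haase}. Put
\[
\chi(z):=\frac z{1+z^2},\qquad\phi_m(z):=\frac1{1+z^2/m^2}-\frac1{1+m^2z^2},\quad m\ge2,
\]
and $X_0:=\ran\chi(T)=\dom(T)\cap\ran(T)$. The space $V_0$ is defined likewise. For $f\in H^\infty(\Sigma_\theta)$ and $x=\chi(T)y\in X_0$ let $f(T)x:=(f\chi)(T)y$. This is well defined because $\ker\chi(T)=\ker(T)$. For injective $T$ it is the restriction of the $H^\infty$-functional calculus $\chi(T)^{-1}(\chi f)(T)$. The space $X_0$ is invariant under $f(T)$ for $f\in H_0^\infty(\Sigma_\theta)$.

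Since $f(T)x$ is an absolutely convergent Cauchy integral, we have $\|f(T)x\|\le C_x\|f\|_\infty$. For the same reason, bounded pointwise limits and absolutely convergent parameter integrals of functions may be passed to $f(T)x$. In particular $t\mapsto g(tT)x:=g(t\,\cdot)(T)x$ is continuous for bounded $g$. The functions $\phi_m$ are uniformly bounded on $\Sigma_\theta$ and tend to $1$. The operators $\phi_m(T)$ are uniformly bounded, map into $X_0$, and converge strongly to the identity on $X_0$.

\begin{defi}\label{bounded}
The calculus of $T$ is \textit{bounded on $D_\theta$} if there is $c\ge0$ with
\[
\|f(T)v\|\le c\|f\|_\infty\|v\|,\qquad f\in\cN^\infty(D_\theta),\ v\in V_0.
\]
\end{defi}

Approximating $f$ by $f\phi_m$, one sees that this is equivalent to the same estimate for $f\in H_0^\infty(\Sigma_\theta)$ on $X_0$, and also on all of $X$, with other constants. If $V$ is reflexive, then $T$ is densely defined and $V=\ker(T)\oplus\overline{V_0}$, see \cite[Section 3]{RIGHT}. For injective $T$ in a Hilbert module, Definition~\ref{bounded} is thus the condition of \cite{CMS}. We write $T'$ for the adjoint with respect to real linear functionals. In Hilbert modules it is $T^*$.

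\section{Quadratic estimates}\label{sec4}

Up to Theorem~\ref{main}, $T$ is any bisectorial operator of angle $\omega$ in a complex Banach space $X$ of finite cotype, and the functions need not be intrinsic. For angles $\omega<\nu<\varphi<\theta<\frac\pi2$ we put
\[
\|f\|_{p,\varphi}^p:=\sum_\pm\int|f(te^{\pm i\varphi})|^pd\mu(t),\qquad\kappa_\pm(z):=\mp\frac1{2\pi i}\,\frac{e^{\pm i\varphi/2}(z^2)^{1/4}}{e^{\pm i\varphi}-z}.
\]
Then $\kappa_\pm\in H_0^\infty(\Sigma_\nu)$. For $f\in H^\infty(\Sigma_\theta)$, Cauchy's formula applied to $f(z)(z^2)^{-1/4}$ reads
\begin{equation}\label{cauchy}
f(z)=\sum_\pm\int f(te^{\pm i\varphi})\kappa_\pm(z/t)\,d\mu(t),\qquad z\in\Sigma_\nu.
\end{equation}
If $f\in H_0^\infty(\Sigma_\theta)$, Fubini's theorem allows us to replace $z$ by $T$.

The first three lemmas adapt known arguments to double sectors. The first one is the vector valued calculus of \cite{LM,HH}, stated for a single vector.

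\begin{lem}\label{hardy}
Let $x\in X_0$ satisfy $\|f(T)x\|\le M\|f\|_\infty$ for all $f\in H_0^\infty(\Sigma_\nu)$. Then
\[
\|g(\cdot\,T)x\|_\gamma\le CM\|g\|_{2,\varphi},\qquad g\in H^\infty(\Sigma_\theta),
\]
where $C$ depends only on $X$, $\nu$ and $\varphi$.
\end{lem}

\begin{proof}
By approximation with $f\phi_m$, the assumption extends to $f\in H^\infty(\Sigma_\nu)$ with constant $CM$. Let $\Gamma=\partial\Sigma_\varphi\setminus\{0\}$. The right hand side of \eqref{cauchy} defines a bounded map $\Phi:C_b(\Gamma)\to H^\infty(\Sigma_\nu)$. Hence $\Lambda m:=(\Phi m)(T)x$ has norm at most $CM$.

For an orthonormal system $(h_j)$ as in the definition of $\|\cdot\|_\gamma$ put $G_j(z)=\int h_j(t)g(tz)d\mu(t)$. Then $\int h_j(t)g(tT)x\,d\mu(t)=G_j(T)x=\Lambda(G_j|_\Gamma)$ by \eqref{cauchy}. Bessel's inequality gives $\sum_j|G_j|^2\le\|g\|_{2,\varphi}^2$ on $\Gamma$. Now apply (G4).
\end{proof}

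We abbreviate $\|x\|_T:=\|\chi(\cdot\,T)x\|_\gamma$. By Lemma~\ref{hardy} this is finite for $x\in X_0$. The next lemma is the comparison principle of \cite{MY,KW,KLW}. Only the function on its left hand side has to decay.

\begin{lem}\label{compare}
Let $T$ be almost $\gamma$-bisectorial, $0\ne g\in H^\infty(\Sigma_\theta)$ and $h\in H_0^\infty(\Sigma_\theta)$. Then there is $C$ such that
\[
\|h(\cdot\,T)f(T)x\|_\gamma\le C\|f\|_\infty\|g(\cdot\,T)x\|_\gamma,\qquad f\in H^\infty(\Sigma_\theta),\ x\in X_0.
\]
\end{lem}

\begin{proof}
The operators $\kappa_\pm(T/t)$ form a $\gamma$-bounded set. By \eqref{cauchy} and (G2), therefore,
\begin{equation}\label{hull}
\{F(T)\mid F\in H_0^\infty(\Sigma_\theta),\ \|F\|_{1,\varphi}\le1\}\quad\text{is $\gamma$-bounded.}
\end{equation}
Define $k\in H_0^\infty(\Sigma_\theta)$ by $k(z)=\chi(z)^2\overline{g(\overline z)}\big/\int\chi^2|g|^2d\mu$. Then
\begin{equation}\label{calderon}
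\int k(rz)g(rz)\,d\mu(r)=1,\qquad z\in\Sigma_\theta,
\end{equation}
since the left hand side is holomorphic and equals $1$ on $\R^*$. With $F_{r,t}(z)=h(tz)k(rtz)f(z)$ we obtain
\[
h(tT)f(T)x=\int F_{r,t}(T)\,g(rtT)x\,d\mu(r).
\]
We have $\|F_{r,t}\|_{1,\varphi}\le\|f\|_\infty\|h\,k(r\,\cdot)\|_{1,\varphi}$ for all $t$, and the right hand side is $\mu$-integrable in $r$. The claim follows from Minkowski's inequality, \eqref{hull}, (G2) and dilation invariance.
\end{proof}

\begin{lem}\label{random}
Let the calculus of $T$ be bounded on $\Sigma_\nu$. Then:
\begin{enumerate}
\item[a)] $\{\psi(tT)\mid t\in\R^*\}$ is $\gamma$-bounded for every $\psi\in H_0^\infty(\Sigma_\theta)$, $\theta>\nu$;
\item[b)] $\|x\|\le C\|x\|_T$ for $x\in X_0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the randomization of \cite{KW}. The function $\dot\psi(z)=z\psi'(z)$ lies in $H_0^\infty(\Sigma_\nu)$, and
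\begin{equation}\label{ftc}
\psi(2^k\tau T)=\psi(2^kT)+\int_1^\tau\dot\psi(2^krT)\frac{dr}r,\qquad k\in\mathbb Z,\ \tau\in[1,2].
\end{equation}
For $\zeta\in\{\psi,\dot\psi\}$, the sums $\sum_k|\zeta(2^krz)|$ are bounded uniformly in $r>0$ and $z\in\Sigma_\nu$. So the finite sums $\sum_k\varepsilon_k\zeta(2^krT)$ are uniformly bounded. Applying them to $\sum_k\varepsilon_ky_k$ and averaging gives
\begin{equation}\label{synthesis}
\Big\|\sum_k\zeta(2^krT)y_k\Big\|\le C\,\E\Big\|\sum_k\varepsilon_ky_k\Big\|.
\end{equation}

a) It suffices to consider points $t_j=2^{k_j}\tau_j>0$ with $\tau_j\in[1,2)$. By \eqref{ftc} and \eqref{synthesis},
\[
\Big\|\sum_j\gamma_j\psi(t_jT)x_j\Big\|\le C\,\E_\varepsilon\Big\|\sum_j\varepsilon_{k_j}\gamma_jx_j\Big\|+C\int_1^2\E_\varepsilon\Big\|\sum_{\tau_j>r}\varepsilon_{k_j}\gamma_jx_j\Big\|\frac{dr}r.
\]
Now take $L^2$-norms in the Gaussian variables. Signs do not change these norms, and omitting terms does not increase them.

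b) Put $u(t)=\chi(tT)x$ and $y_k(r)=\int_{2^kr}^{2^{k+1}}u\,d\mu$. For fixed $r$ these are integrals over disjoint sets of equal measure less than $1$, so $\|(y_k(r))_k\|_\gamma\le\|x\|_T$. Since $\int_0^\infty\chi^2d\mu=\frac12$, formula \eqref{ftc} gives
\[
\frac x2=\lim_{m\to\infty}\sum_{|k|\le m}\Big(\chi(2^kT)y_k(1)+\int_1^2\dot\chi(2^krT)y_k(r)\frac{dr}r\Big).
\]
The claim follows from \eqref{synthesis} and (G3).
\end{proof}

We come to the central step. The estimate $\|g(\cdot\,T)x\|_\gamma\le C\|x\|_T$ is false in general for $H^2$-functions. Nevertheless a lower bound can be transferred from $g$ to $\chi$.

\begin{prop}\label{absorb}
Let $T$ be almost $\gamma$-bisectorial and $g\in H^\infty(\Sigma_\theta)$ with $\|g\|_{2,\varphi}<\infty$. If $c_g\|x\|\le\|g(\cdot\,T)x\|_\gamma$ on $X_0$ for some $c_g>0$, then $\|x\|\le C\|x\|_T$ on $X_0$.
\end{prop}

\begin{proof}
Let $K_m$ be the least constant with
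\[
\|\phi_m(T)x\|\le K_m\|x\|_T,\qquad x\in X_0.
\]
It is finite, because \eqref{cauchy}, (G1) and Lemma~\ref{compare} on $\Sigma_\nu$ yield
\[
\|\phi_m(T)x\|\le2\|\phi_m\|_{2,\varphi}\sum_\pm\|\kappa_\pm(\cdot\,T)x\|_\gamma\le C\|\phi_m\|_{2,\varphi}\|x\|_T.
\]
Fix $x\in X_0$ and put $y=\phi_m(T)x$. For $f\in H_0^\infty(\Sigma_\nu)$ we have $f(T)x\in X_0$, and Lemma~\ref{compare} gives
\[
\|f(T)y\|=\|\phi_m(T)f(T)x\|\le K_m\|f(T)x\|_T\le CK_m\|x\|_T\|f\|_\infty.
\]
So Lemma~\ref{hardy} applies to $y$ with $M=CK_m\|x\|_T$.

Split $g=g_1+g_2$, where $g_1=g\phi_l$ and $g_2=g(1-\phi_l)$. Then
\[
\|g_2(\cdot\,T)y\|_\gamma\le C_1\|g_2\|_{2,\varphi}K_m\|x\|_T,
\]
with $C_1$ independent of $l$, $m$ and $x$. By dominated convergence we can fix $l$ such that $C_1\|g_2\|_{2,\varphi}\le c_g/2$. Since $g_1\in H_0^\infty(\Sigma_\theta)$, Lemma~\ref{compare} with $f=\phi_m$ gives $\|g_1(\cdot\,T)y\|_\gamma\le C_2\|x\|_T$, with $C_2$ independent of $m$ and $x$. The assumed lower bound for $y$ now shows that
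\[
c_g\|\phi_m(T)x\|\le\Big(C_2+\frac{c_g}2K_m\Big)\|x\|_T.
\]
Hence $c_gK_m\le C_2+\frac{c_g}2K_m$. As $K_m$ is finite, this means $K_m\le2C_2/c_g$ for all $m$. Let $m\to\infty$.
\end{proof}

\begin{thm}\label{main}
Let $V$ be a Banach module of finite cotype, and let $T$ be almost $\gamma$-bisectorial of angle $\omega$. Let $\theta\in(\omega,\frac\pi2)$ and $0\ne g\in\cN^2(D_\theta)$. Then the following are equivalent: \medskip

\begin{enumerate}
\item[i)] The calculus of $T$ is bounded on $D_\nu$ for some/each $\nu\in(\omega,\frac\pi2)$.
\item[ii)] There are $c_g,d_g>0$ such that
\begin{equation}\label{QE}
c_g\|v\|\le\|g(\cdot\,T)v\|_\gamma\le d_g\|v\|,\qquad v\in V_0.
\end{equation}
\end{enumerate}
If $V$ is reflexive and $V'$ has finite cotype, they are also equivalent to:
\begin{enumerate}
\item[iii)] The upper estimate in \eqref{QE} holds for $T$ and for $T'$.
\end{enumerate}
\medskip The same is true for operators in complex Banach spaces and complex valued $g$ satisfying \eqref{N2}.
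\end{thm}

\begin{proof}
Each statement is equivalent to its counterpart in the complexification, so we work in $X$.

$ii)\Rightarrow i)$ Let $\nu\in(\omega,\theta]$ and $f\in H_0^\infty(\Sigma_\nu)$. Proposition~\ref{absorb}, Lemma~\ref{compare} and the upper estimate give
\[
\|f(T)x\|\le C\|f(T)x\|_T\le C'\|f\|_\infty\|g(\cdot\,T)x\|_\gamma\le C''\|f\|_\infty\|x\|,\qquad x\in X_0.
\]
Hence the calculus is bounded for these, and then for all, $\nu>\omega$.

$i)\Rightarrow ii)$ Assume boundedness for one $\nu$. By Lemma~\ref{hardy} and Lemma~\ref{random}~b), the function $\chi$ satisfies \eqref{QE}. By the first part, the calculus is then bounded for each $\nu>\omega$. Lemma~\ref{hardy} with $\nu<\varphi<\theta$ gives the upper estimate for $g$. The lower estimate follows from $\|x\|\le C\|x\|_T$ and Lemma~\ref{compare}.

$i)\Rightarrow iii)$ We have $f(T')=f(T)'$ for decaying $f$. So the calculus of $T'$ is bounded for each $\nu$, and Lemma~\ref{hardy} applies to both operators.

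$iii)\Rightarrow i)$ Choose $k$ as in \eqref{calderon}, with $g^2$ in place of $g$. For $f\in H_0^\infty(\Sigma_\theta)$, $x\in X_0$ and $x'\in\ran\chi(T')$ we get
\[
\langle f(T)x,x'\rangle=\int\big\langle(f\,k(t\,\cdot))(T)\,g(tT)x,\,g(tT')x'\big\rangle\,d\mu(t).
\]
By \eqref{hull}, the operators $(f\,k(t\,\cdot))(T)$ have $\gamma$-bound at most $C\|f\|_\infty$. So (G1) and (G2) give $|\langle f(T)x,x'\rangle|\le C\|f\|_\infty\|x\|\|x'\|$. For arbitrary $x'\in X'$ apply this to $\phi_m(T')x'$ and let $m\to\infty$.
\end{proof}

If i) holds, the operators $g(tT)$ are uniformly bounded on $V_0$, and \eqref{QE} extends to $\overline{V_0}$ by Fatou's lemma and continuity. Thus Theorem~\ref{main} contains \cite[Theorem 4.7]{CMS}. Combining it with Lemma~\ref{random}~a), we also obtain a statement for arbitrary bisectorial $T$ in a module of finite cotype: the calculus is bounded on every $D_\nu$, $\nu>\omega$, if and only if $T$ is almost $\gamma$-bisectorial and satisfies \eqref{QE}.

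\section{Optimality of the assumptions}\label{sec5}

Our examples are sectorial operators $B$ in complex spaces $H$. We regard $H$ as a real space and put $V=H\otimes\R_n$ and $T=B\otimes1$. If $B$ is sectorial of angle at most $\omega<\frac\pi2$, then $T$ is bisectorial of angle $\omega$, and $f(T)=f(B)\otimes1$ for intrinsic $f$. This follows from Lemma~\ref{complex}, since the complexification of $B$ is the direct sum of $B$ and its conjugate. So $T$ and $B$ satisfy the same quadratic estimates and the same bounds for the calculus, up to constants.

We begin with Hilbert spaces. Let $B$ be the Fourier multiplier with symbol $e^\tau$ in $L^2(\R)$. Then $f(B)$ has the symbol $f(e^\tau)$, and $B^{i\xi}$ is the translation by $\xi$. Given continuous weights $\rho_k$, each of them bounded above and away from zero, we let $B$ act diagonally in
\begin{equation}\label{H}
H=\bigoplus\nolimits_{k\ge1}L^2(\R,\rho_k\,dx).
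\end{equation}
This operator is injective. If $g\in\cN^\infty(D_\theta)\cap L^2(\mu)$, let $\hat g_\pm$ be the unitary Fourier transforms of $\tau\mapsto g(\pm e^\tau)$. The function $w_g:=|\hat g_+|^2+|\hat g_-|^2$ is even and integrable. For $u\in L^2(\R)$,
\[
\big(g(\pm e^rB)u\big)(x)=\frac1{\sqrt{2\pi}}\int\hat g_\pm(\xi)u(x+\xi)e^{i\xi r}d\xi.
\]
Plancherel's theorem in $r$ therefore gives
\begin{equation}\label{conv}
\int\|g(tB)u\|^2_{L^2(\rho_k)}d\mu(t)=\int|u(x)|^2(w_g*\rho_k)(x)\,dx.
\end{equation}
Consequently the upper estimate in \eqref{QE} is equivalent to $w_g*\rho_k\le C\rho_k$, and the lower one to $w_g*\rho_k\ge c\rho_k$, uniformly in $k$.

\begin{lem}\label{weights}
Let $\omega\in[0,\frac\pi2)$ and $\rho_k=\sigma_k\beta_k$. Assume that the $\beta_k$ are Muckenhoupt $A_2$-weights with uniformly bounded constants, and that $\log\sigma_k$ has Lipschitz constant $a_k$ with $\limsup a_k\le2\omega$. Then $B$ is sectorial of angle $\omega$ in $H$. If all $\beta_k=1$, its calculus is bounded on every sector of angle greater than $\omega$.
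\end{lem}

\begin{proof}
Fix $\varphi>\omega$ and $2\omega<a<b<2\varphi$. Finitely many summands of \eqref{H} do not matter, since each of them is $L^2(\R)$ with an equivalent norm. So we may assume $a_k\le a$.

Let $m$ be bounded and holomorphic on a strip slightly wider than $|\Im\tau|\le b/2$. Suppose that the multipliers $m(\cdot\pm ib/2)$ have norm at most $K$ in $L^2(\beta_k)$. For compactly supported $u$, a shift of contour shows that conjugating the multiplier $m$ by $e^{\pm bx/2}$ produces $m(\cdot\pm ib/2)$. So $m$ has norm at most $K$ for each of the weights $\beta_k(x)e^{\pm b(x-y)}$, $y\in\R$. Split $u$ into its parts on $x>y$ and on $x<y$. For each part, one of these two weights equals $\beta_k(x)e^{-b|x-y|}$ on its support and dominates this weight everywhere. Hence $m$ has norm at most $2K$ for the weight $\beta_k(x)e^{-b|x-y|}$. Since
\[
\frac{2\sigma_k(x)}{b+a}\le\int\sigma_k(y)e^{-b|x-y|}dy\le\frac{2\sigma_k(x)}{b-a},
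\]
integration in $y$ shows that $m$ has norm at most $C_{a,b}K$ in $L^2(\rho_k)$.

For $\beta_k=1$ we can take $K=\|m\|_\infty$, which gives the last assertion. For the resolvent let $m(\tau)=\lambda/(\lambda-e^\tau)$ with $|\arg\lambda|\ge\varphi$. The functions $m(\cdot\pm ib/2)$ have uniformly bounded supremum and total variation. They are thus averages of constants and indicator functions of half lines. The required bound follows from the boundedness of the Hilbert transform for $A_2$-weights \cite{HMW}.
\end{proof}

Below we use the $1$-periodic weight $\Delta(x)=\dist(x,\mathbb Z)^{-1/2}\ge1$. It belongs to $A_1\subseteq A_2$, that is, its mean over any interval containing $x$ is at most $C\Delta(x)$.

\begin{thm}\label{optimal}
Let $0<\omega<\theta<\frac\pi2$.
\begin{enumerate}
\item[a)] Let $g\in\cN^\infty(D_\theta)$. Assume that the upper estimate in \eqref{QE} holds for every injective bisectorial operator of angle $\omega$ in a Hilbert module which has a bounded calculus. Then $g\in\cN^2(D_\varphi)$ for some $\varphi\in(\omega,\theta)$.
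\item[b)] There is $g\in\cN^\infty(D_\theta)\cap L^2(\mu)$ with
\[
\sup_{s\in D_\theta}\int|g(ts)|^pd\mu(t)<\infty\qquad\text{for all }p>2,
\]
and an injective operator in a Hilbert module, bisectorial of every angle, which satisfies \eqref{QE} but has no bounded calculus on any double sector.
\end{enumerate}
\end{thm}

\begin{proof}
a) The operator $T=1$ shows that $g\in L^2(\mu)$. Suppose that $\int w_g(\xi)e^{2\varphi|\xi|}d\xi=\infty$ for all $\varphi>\omega$. Put $a_k=2\omega+\frac1k$, choose $R_k$ with $\int_{-R_k}^{R_k}w_g(\xi)e^{a_k|\xi|}d\xi\ge k$, and let $\rho_k(x)=\exp(a_k\min\{|x|,R_k\})$. By Lemma~\ref{weights}, $B$ has angle $\omega$ and a bounded calculus. But $(w_g*\rho_k)(0)\ge k\rho_k(0)$, contradicting the upper estimate. So the integral is finite for some $\varphi\in(\omega,\theta)$, and $g\in\cN^2(D_\varphi)$ by the Paley--Wiener theorem. \medskip

b) \textit{The weights.} Put $M_1=2$, $O_k=(2M_k)^{k+1}$ and $M_{k+1}=2^{k+1}O_k$. Let $\xi_0=1$, choose integers $\xi_k\ge k\xi_{k-1}\log(2M_k)$, and put $\delta_k=4^{-k-1}e^{-k\xi_k}$. Define
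\[
\ell_k(x)=\min\Big\{\frac{|x|}{\xi_k},k+1\Big\},\quad\sigma_k=M_k^{\ell_k},\quad h_k=2^{k+1-\ell_k},\quad\beta_k=\min\{h_k,\Delta\},\quad\rho_k=\sigma_k\beta_k.
\]
Then $1\le\rho_k\le O_k$, and $\log\sigma_k$ and $\log h_k$ have Lipschitz constants at most $1/k$.

The $\beta_k$ are uniformly in $A_1$. Indeed, on intervals of length at most $2$ the function $h_k$ is constant up to a fixed factor, and on longer intervals the mean of $\Delta$ is bounded. By Lemma~\ref{weights}, $B$ is sectorial of angle $0$. Since $\rho_k(0)=2^{k+1}$ and $\rho_k(\pm\frac12)\le\sqrt2\,e$, the translation $B^{i/2}$ is unbounded in $H$. So the calculus is not bounded on any sector.

\textit{The function.} Let $I_l$ be the set of $\xi$ with $||\xi|-\xi_l|\le\delta_l$, and put
\[
w=\one_{[-1,1]}+\sum_{l\ge1}\frac{\one_{I_l}}{M_l\delta_l},\qquad G(\tau)=\frac1{\sqrt{2\pi}}\int\sqrt{w(\xi)/2}\;e^{i\xi\tau}d\xi,\qquad g(z)=G\big(\tfrac12\log z^2\big).
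\]
We have $w\in L^1$. For $1\le q<2$ we also have $\sqrt w\,e^{2|\xi|}\in L^q$, because $\sum_l\delta_l^{1-q/2}e^{2q\xi_l}<\infty$. By the Hausdorff--Young inequality, $g$ has the stated properties, and $w_g=w$. It remains to prove $w*\rho_k\simeq\rho_k$ uniformly in $k$.

\textit{The upper bound.} The mean of $\rho_k$ over $[y-\delta,y+\delta]$, $\delta\le1$, is at most $C\rho_k(y)$. Therefore
\[
(w*\rho_k)(x)\le C\rho_k(x)+C\sum_{l\ge1}\frac{\rho_k(x+\xi_l)+\rho_k(x-\xi_l)}{M_l}.
\]
As $\Delta$ is periodic and $\xi_l$ is an integer, $\rho_k(x\pm\xi_l)/\rho_k(x)\le\min\{(2M_k)^{\xi_l/\xi_k},O_k\}$. This is at most $e$ for $l<k$, at most $2M_k$ for $l=k$, and at most $2^{-l}M_l$ for $l>k$. Hence $w*\rho_k\le C\rho_k$.

\textit{The lower bound.} By symmetry let $x\ge0$. If $x\ge k\xi_k$, then $\beta_k(x)\le2$, and
\[
(w*\rho_k)(x)\ge\int_{x-1}^{x+1}\sigma_k\ge\rho_k(x)/e.
\]
If $x<k\xi_k$, put $y=x+\xi_k$. Then $\ell_k(y)=\ell_k(x)+1$, so $\rho_k(y)\ge\frac12M_k\rho_k(x)$. For $|y'-y|\le\delta_k$ we have $\dist(y',\mathbb Z)\le2\beta_k(y)^{-2}$, because $\delta_k\le4^{-k-1}\le\beta_k(y)^{-2}$. Thus $\beta_k(y')\ge\frac12\beta_k(y)$ and $\rho_k(y')\ge\rho_k(y)/(2e)$. The term $l=k$ of $w$ now gives $(w*\rho_k)(x)\ge\rho_k(x)/(2e)$.
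\end{proof}

So, for $g\in\cN^\infty(D_\theta)$, the equivalence of i) and ii) in Theorem~\ref{main} holds for all operators of angle $\omega$ if and only if $0\ne g\in\cN^2(D_\varphi)$ for some $\varphi\in(\omega,\theta)$.

\begin{rem}\label{fails}
Take $\rho_k=\min\{k,\Delta\}$, and construct $g$ as above from $w(\xi)=|\xi|^{-3/4}\one_{[-1,1]}(\xi)$. Then $g\in\cN^2(D_\theta)$ and $(w_g*\rho_k)(0)\to\infty$. On the other hand $w_\chi$ is bounded and decays exponentially, so $w_\chi*\rho_k$ stays bounded. By \eqref{conv}, the estimate $\|g(\cdot\,T)v\|_\gamma\le C\|v\|_T$ fails.
\end{rem}

We turn to the hypothesis of almost $\gamma$-bisectoriality. As in \cite{KL}, we use a multiplier with lacunary eigenvalues. We perturb it by a weighted shift between spaces from the following theorem of Rosenthal \cite{Ros}. For $2<p<\infty$ there is $K_p$ such that, for all $L\in\mathbb N$ and $0<\vartheta\le1$, the space $\C^L$ with the norm $\max\{\|a\|_p,\vartheta\|a\|_2\}$ is $K_p$-isomorphic to a $K_p$-complemented subspace of a finite dimensional $\ell^p$-space. The subspace is spanned by independent symmetric three valued random variables.

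\begin{thm}\label{Lp}
Let $1<p<\infty$, $p\ne2$, and $\eta>0$. In each of the spaces $\ell^p$ and $L^p(0,1)$ there is an injective sectorial operator $B$ of angle $0$ with the following properties.
\begin{enumerate}
\item[a)] Its calculus on the sector $|\arg z|<\theta$, $\theta\in(0,\pi)$, is bounded if $\theta>\eta$ and unbounded if $\theta<\eta$.
\item[b)] Both $B$ and $B'$ satisfy \eqref{QE} for $g(z)=\exp(-(\log z^2)^2)$.
\end{enumerate}
In particular, for $\eta>\frac\pi2$ the Clifford operator $B\otimes1$ satisfies ii) and iii) of Theorem~\ref{main} with this $g\in\cN^0$, but has no bounded calculus on any double sector.
\end{thm}

\begin{proof}
By duality we may assume $p>2$. For $m\ge1$ choose $L_m$ with $m^{-m}L_m^{1/2}\ge L_m^{1/p}$. For $0\le j\le m$ let $E_{m,j}$ be $\C^{L_m}$ with the norm
\[
\max\{\|a\|_p,\ m^{j-m}\|a\|_2\}.
\]
Let $Z$ be the $\ell^p$-sum of all $E_{m,j}$. By Rosenthal's theorem, $Z$ is isomorphic to a complemented subspace of $\ell^p$, and hence of $L^p(0,1)$. It suffices to construct $B$ in $Z$ and to extend it by the identity on a complement.

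\textit{The shift.} Let $N$ map $a\in E_{m,j}$ to $a/m\in E_{m,j+1}$ for $j<m$, and let it vanish on $E_{m,m}$. Then $\|N\|\le1$. For $a=(1,\dots,1)\in E_{m,0}$ we have $\|N^ma\|=m^{-m}L_m^{1/2}=\|a\|$. So $N$ has spectral radius $1$. Multiplication by $\zeta^j$ on $E_{m,j}$ shows that $N$ is similar to $\zeta N$ for $|\zeta|=1$. Hence the spectrum of $N$ contains the unit circle.

Let $P_k$ be the projection onto the $k$-th coordinates of all spaces $E_{m,j}$. It commutes with $N$, and $\|\sum c_kP_k\|\le\sup|c_k|$. Unit coordinate vectors have norm $1$ in every $E_{m,j}$, and $N^l$ vanishes on $E_{m,j}$ for $m<l$. Therefore
\begin{equation}\label{small}
\|N^lP_k\|\le l^{-l},\qquad k,l\ge1.
\end{equation}
Put $B_0=\sum_k2^kP_k$ and $B=B_0\exp(\eta N)$. This is a direct sum of invertible matrices in the blocks $\bigoplus_jE_{m,j}$, where $N$ is nilpotent. For $f$ holomorphic on a sector and $F(\tau)=f(e^\tau)$, Taylor's formula gives in every block
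\begin{equation}\label{taylor}
f(B)=\sum_{l\ge0}\frac{\eta^l}{l!}N^l\sum_kF^{(l)}(k\log2)P_k.
\end{equation}

\textit{Sectoriality.} Let $|\arg\lambda|\ge\varphi>0$ and $F(\tau)=\lambda/(\lambda-e^\tau)$. On the strip $|\Im\tau|\le\varphi/2$ we have $|F(\tau)|\le C_\varphi$ and $|F'(\tau)|\le C_\varphi\exp(-|\Re\tau-\log|\lambda||)$. Cauchy's estimates give $\sum_k|F^{(l)}(k\log2)|\le C'_\varphi\,l!\,(2/\varphi)^l$ for $l\ge1$. By \eqref{small} and \eqref{taylor},
\[
\|\lambda(\lambda-B)^{-1}\|\le C_\varphi+C'_\varphi\sum_{l\ge1}(2\eta/\varphi)^l\,l^{-l}<\infty.
\]

a) If $f$ is bounded on $|\arg z|<\theta$, then $|F^{(l)}|\le l!\,\theta^{-l}\|f\|_\infty$ on $\R$. For $\theta>\eta$, \eqref{taylor} and $\|N\|\le1$ yield $\|f(B)\|\le\sum_l(\eta/\theta)^l\|f\|_\infty$. Conversely, let $r\in\R$. The operator $B_0^{ir}$ is an isometry and $\pm i$ lie in the spectrum of $N$, so $\|B^{ir}\|=\|\exp(ir\eta N)\|\ge e^{\eta|r|}$. Since $|z^{ir}|\le e^{\theta|r|}$ on the sector, the calculus is unbounded for $\theta<\eta$.

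b) Let $G(\tau)=e^{-4\tau^2}$ and $g_l(z)=G^{(l)}(\frac12\log z^2)$, so that $g_0=g$. By \eqref{taylor},
\[
g(tB)=\sum_{l\ge0}\frac{\eta^l}{l!}N^lg_l(tB_0).
\]
Cauchy's estimate on discs of radius $2\eta$ gives $\|g_l\|_\infty+\|g_l\|_{2,\pi/4}\le C\,l!\,(2\eta)^{-l}$, with the supremum taken over $\Sigma_{\pi/3}$. The calculus of $B_0$ is contractive on every sector. Hence Lemma~\ref{hardy}, applied to $B_0$, and density show that $\|g(\cdot\,B)x\|_\gamma\le C\sum_l2^{-l}\|x\|$ for all $x\in Z$. The same argument applies to $B'$. The lower estimates follow from (G1) and the identity
\[
\langle x,x'\rangle\int g^2d\mu=\int\langle g(tB)x,g(tB')x'\rangle\,d\mu(t),
\]
which holds if $x\in\ran\chi(B)$ or $x'\in\ran\chi(B')$.
\end{proof}

\section{Clifford valued functions}\label{sec6}

In this section $V$ is a Hilbert module and $T$ is injective and bisectorial. For bounded left and right slice hyperholomorphic $f$, the operator $f(T)$ is defined as $\chi(T)^{-1}(\chi f)(T)$ and as the closure of $(f\chi)(T)\chi(T)^{-1}$, respectively \cite{MS24,RIGHT}. If the intrinsic calculus is bounded, these operators equal $\sum_Af_A(T)e_A$ and $\sum_Ae_Af_A(T)$, where $e_A$ acts by left multiplication. The triangle inequality then loses a factor $2^n$, which is not the true order.

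\begin{thm}\label{dimension}
There is an absolute constant $K$ with the following property. If the calculus of $T$ is bounded on $D_\theta$ with constant $c$, then
\[
\|f(T)\|\le K\,2^{n/2}c\,\|f\|_\infty
\]
for all bounded left or right slice hyperholomorphic $f$ on $D_\theta$. Conversely, for all $n$, $\theta$ and $\epsilon>0$ there are a self-adjoint $T$, with $c=1$, and nonzero functions $f$ of both kinds such that $\|f(T)\|\ge(2^{\lfloor n/2\rfloor}-\epsilon)\|f\|_\infty$.
\end{thm}

\begin{proof}
By a theorem of Bourgain \cite{Bourgain}, every bounded operator $\Lambda$ from $H^\infty$ of the disc into a Hilbert space is $2$-summing. That is, $\sum\|\Lambda F_j\|^2\le K_0^2\|\Lambda\|^2\sup_z\sum|F_j(z)|^2$ with an absolute constant $K_0$. For intrinsic $f_1,f_2$ let $\Lambda(f_1+if_2)=f_1(T)v+if_2(T)v$. This map is complex linear and has norm at most $2c\|v\|$. Apply Bourgain's theorem on both components of $\Sigma_\theta$. With \eqref{components} we get
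\[
\Big(\sum\nolimits_A\|f_A(T)v\|^2\Big)^{1/2}\le4K_0c\,\|f\|_\infty\|v\|.
\]
The same holds with $f_A(T)^*$ in place of $f_A(T)$. The Cauchy--Schwarz inequality now bounds $\sum e_Af_A(T)$, as well as the adjoint $\sum\overline{e_A}f_A(T)^*$ of $\sum f_A(T)e_A$.

For the converse let $m=2\lfloor n/2\rfloor$, and let $A,A',I$ run through the subsets of $\{1,\dots,m\}$. Let $V_\R$ have an orthonormal basis $(u_I)$, and put $v=\sum_Iu_I\otimes e_I$. Then
\[
\langle e_Av,e_{A'}v\rangle=\sum\nolimits_Ie_I^{-1}(e_A^{-1}e_{A'})e_I.
\]
This is a real multiple of $e_A^{-1}e_{A'}$ which commutes with $e_1,\dots,e_m$. If $A\ne A'$, then $e_A^{-1}e_{A'}$ anticommutes with one of these units, because $m$ is even. So the sum vanishes in this case. Hence the submodules $e_Av\R_n$ are mutually orthogonal, and by counting dimensions they span $V$.

Let $T$ act on $e_Av\R_n$ as multiplication by $\lambda_A$, where the $\lambda_A$ are distinct integer powers of a number $L>1$. Put
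\[
\psi=(4\chi^2)^\alpha,\qquad f(s)=\sum\nolimits_A\psi(s/\lambda_A)e_A,\qquad\alpha>0.
\]
Since $\psi(1)=1$, we have $f(T)v=\sum_Ae_Av$, which has norm $2^{m/2}\|v\|$. On the other hand $\psi$ decays at $0$ and $\infty$, so $\limsup_{L\to\infty}\|f\|_\infty\le\|\psi\|_\infty\le(\cos\theta)^{-2\alpha}$. Choose $\alpha$ small and then $L$ large. The right slice hyperholomorphic function $\sum\overline{e_A}\psi(s/\lambda_A)$ gives the adjoint operator.
\end{proof}

Finally we let the test function be Clifford valued. Fix $0<\omega<\theta<\frac\pi2$. Call a bounded left slice hyperholomorphic function $g$ on $D_\theta$ \textit{admissible} if, for all injective bisectorial operators $T$ of angle $\omega$ in Hilbert modules, boundedness of the calculus is equivalent to
\begin{equation}\label{QEleft}
\int\|g(tT)v\|^2d\mu(t)\simeq\|v\|^2,\qquad v\in V.
\end{equation}
Here the integrand is $\infty$ if $v\notin\dom g(tT)$. Recall that $\R_n$ is a sum of one or two simple algebras. Its centre is $\R$ for even $n$, and $\R+\R\varpi$ with $\varpi=e_1\cdots e_n$ for odd $n$.

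\begin{thm}\label{left}
The function $g$ is admissible if and only if $g=ha$, where
\begin{enumerate}
\item[a)] $a\in\R_n$ is invertible;
\item[b)] $h$ is a finite sum of functions in $\cN^2(D_\varphi)$, for some $\varphi\in(\omega,\theta)$, with central coefficients;
\item[c)] $hq\not\equiv0$ for every central idempotent $q\ne0$.
\end{enumerate}
For even $n$, b) and c) say that $0\ne h\in\cN^2(D_\varphi)$.
\end{thm}

\begin{proof}
Let $g=ha$. Since $g(tT)=h(tT)a$ and $a$ is an isomorphism of $V$, we may take $a=1$. For even $n$ apply Theorem~\ref{main}. For odd $n$ write $h=h_1+h_2\varpi$ with intrinsic $h_1,h_2$. Left and right multiplication by $\varpi$ agree, so $\varpi$ commutes with $T$. If $\varpi^2=-1$, it makes $V$ a complex Hilbert space, and the complex case of Theorem~\ref{main} applies to $h_1+ih_2$. If $\varpi^2=1$, apply that theorem to $h_1\pm h_2\not\equiv0$ on the complexifications of the two eigenspaces of $\varpi$.

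Now let $g$ be admissible. For $T=B\otimes1$ we have $\|g(tT)(u\otimes1)\|^2=\sum_A\|g_A(tB)u\|^2$. The proof of Theorem~\ref{optimal}~a) therefore shows that all $g_A$ lie in some $\cN^2(D_\varphi)$. So we can write $g=\sum_jg_ja_j$ with $a_j\in\R_n$ and with $g_j\in\cN^2(D_\varphi)$ orthonormal in $L^2(\mu)$.

Put $w=\sum_jw_{g_j}$ and, following Rubio de Francia's iteration,
\[
\rho_k=\sum_{l\ge0}\Big(\frac w{2\|w\|_1}\Big)^{*l}*\min\{k,\Delta\}.
\]
These weights are continuous, $1$-periodic and uniformly in $A_1$, with $1\le\rho_k\le2k$. Their means are uniformly bounded, $\rho_k(0)\ge k$, and $w*\rho_k\le2\|w\|_1\rho_k$. Thus $B$ is sectorial of angle $0$ in the space \eqref{H} and satisfies the upper estimate for every $g_j$. Its calculus is unbounded, since the translations $B^{i\xi}$, $|\xi|\le1$, are not uniformly bounded.

Let $q$ be a minimal central idempotent. In $W=\R^\cA\otimes\R_n$, with the orthonormal basis $(u_I)$ of $\R^\cA$, put $v=\sum_{I\in\cA}u_I\otimes e_I$. Let $P$ be the orthogonal projection onto $vq\R_n$. The operator $T=1\otimes(1-P)+B\otimes P$ in $H\otimes_\R W$ is right linear, injective and bisectorial, and its calculus is unbounded. Moreover,
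\[
\int\|g(tT)x\|^2d\mu(t)=\sum_j\|(1-P)a_jx\|^2+\int\Big\|\sum_jg_j(tB)Pa_jx\Big\|^2d\mu(t)\le C\|x\|^2.
\]
As $g$ is admissible, the lower estimate must fail. Since $W$ is finite dimensional, there is $0\ne y\in W$ with $(1-P)a_jy=0$ for all $j$. This means $a_jy=vb_j$ with $b_j\in q\R_n$. Not all $b_j$ vanish, because \eqref{QEleft} holds for the identity in $W$. Say $b_1\ne0$.

In components, $a_jy_I=e_Ib_j$ for all $I$. As $q\R_n$ is simple, $a_1\R_n$ contains the ideal generated by $b_1$, which is $q\R_n$. So $qa_1$ is invertible in $q\R_n$. The elements $c_j=qa_j(qa_1)^{-1}$ satisfy $c_jrb_1=rb_j$ for all $r\in\R_n$. Hence $(c_jr-rc_j)r'b_1=0$ for all $r,r'\in\R_n$, and by simplicity $c_j$ is central. Thus $gq=(\sum_jg_jc_j)\,qa_1$, and the first factor is not zero because $c_1=q$. Summing over the minimal central idempotents gives $g=ha$.
\end{proof}

\section{Concluding remarks and research directions}\label{sec7}

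Theorems~\ref{main}, \ref{optimal} and \ref{left} describe all intrinsic and all left slice hyperholomorphic bounded test functions for which McIntosh's criterion is valid. We have not classified the right slice hyperholomorphic test functions. For them the coefficients act after the operators $g_A(tT)$, and the proof of Theorem~\ref{left} does not apply. \medskip

The finite cotype of the module is used through (G4), and we make no claim for modules without it. Theorem~\ref{dimension} gives the exact order in $n$ for general right linear operators, but not the best absolute constant. It would be interesting to know the corresponding order for vector operators $\sum_ie_iT_i$, the class which contains the gradient with nonconstant coefficients studied in \cite{MS26}.

\end{document}
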